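\documentclass[a4paper,11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\PE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\theta}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\un}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Adaptive Equi-Energy Sampler: a Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

The Equi-Energy sampler explores a multimodal distribution with several
processes at decreasing temperatures, each of which may jump to a past state
of its hotter neighbor. Schreck, Fort and Moulines introduced a version in
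which the energy rings that govern these jumps are learned during the run.
Their main theorem gives the convergence of the invariant distributions of the
successive kernels, the convergence of the marginals, and a strong law of
large numbers.

We give a short proof of this theorem, in which the three limits follow from
one lemma on almost invariant distributions. The only outside tools are
Harris' theorem for a single Markov kernel and the convergence of martingale
series. The proof needs no rate of adaptation, no Feller property and no
moment at time zero, and it covers more test functions. It follows that rings
built from empirical quantiles are valid for any number of temperatures, which
the original paper left open.

\bigskip

\noindent Keywords: interacting Markov chain Monte Carlo, equi-energy sampler,
adaptive rings, ergodicity, law of large numbers.

\section{Introduction}

A Markov chain Monte Carlo (MCMC) algorithm with local moves may take a very
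long time to travel between the modes of its target density $\pi$.
\emph{Interacting} algorithms get help from auxiliary processes with flatter
targets. In the \emph{Equi-Energy sampler} of Kou, Zhou and Wong \cite{KZW},
the process $Y^{(k)}$ targets $\pi^{\beta_k}$, where
$\beta_1<\dots<\beta_K=1$. From time to time it proposes to move to a past
state of $Y^{(k-1)}$ lying in the same \emph{energy ring} as its current
state. Good rings are hard to guess, so the \emph{Adaptive Equi-Energy
sampler} (AEE) of Schreck, Fort and Moulines \cite{SFM} computes them from the
history of $Y^{(k-1)}$.

The convergence of these samplers has been delicate to establish. The first
arguments \cite{KZW,AL} were examined in \cite{AJDD08}, which explains why they
do not validate the algorithm and proves a law of large numbers (LLN) for two
levels and uniformly ergodic local moves. Hua and Kou \cite{HK} treated fixed
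rings on a countable space. The sampler without rings was studied under drift
conditions in \cite{AJDD11,FMP}. The result of interest here is
\cite[Theorem~3.3]{SFM}, which allows adaptive rings, a general state space
and any number of levels. We know of no proof of it other than the original
one.

That proof compares the process at time $n$ with the invariant distribution of
its current random kernel $P_n$, as is customary in adaptive MCMC (see
\cite{LV} for an introduction). It must therefore control the mixing constants
of the kernels $P_n$, the size of $P_{n+1}-P_n$, and the equicontinuity of the
functions $P_nf$. This takes ten lemmas, on top of three general theorems of
\cite{FMP}.

In this paper we use only the mixing of the limiting kernel $Q$. There are two
steps.
\begin{enumerate}
\item For each bounded function $u$, $P_nu\to Qu$ \emph{uniformly}, almost
  surely. The reason is that the acceptance probability depends on the current
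  state through one real parameter, and is monotone in it.
\item Hence the invariant distribution of $P_n$, the law of the process at
  time $n$ and its empirical distribution are all almost invariant for $Q$. A
  drift inequality controls their tails, and one lemma gives the three limits.
\end{enumerate}

The ingredients have precedents. Comparison with $Q$ was the original idea of
\cite{KZW}, and the possibility of using a uniform LLN is mentioned in
\cite[Remark~3]{AJDD08}. For the sampler without rings, Atchad\'e \cite{A10}
used the Poisson equation of $Q$ to prove a central limit theorem on compact
spaces. The closest argument is that of Atchad\'e and Wang
\cite[Section~3]{AW}, also without rings. They obtain a rate for the marginals
by telescoping along the powers of a uniformly ergodic $Q$, and they bound
$\sup_x|P_nu(x)-Qu(x)|$ by chaining, under a sub-Gaussian assumption on the
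auxiliary process. We use the same telescoping, but get the uniformity from
the monotonicity argument of P\'olya and Glivenko--Cantelli. This asks only for
a LLN at the previous level, so it can be iterated. Proving a LLN through the
almost invariance of empirical distributions is an idea of Krylov--Bogolyubov
type, used for Markov chains by Breiman \cite{B60}. The drift inequality and
the Lipschitz bound on the rings are simple forms of estimates in \cite{SFM},
and are proved again here.

Section~\ref{sec:algo} defines the sampler. Section~\ref{sec:results} states
the results and compares our assumptions with those of \cite{SFM}. All the
proofs are given in the two appendices.

\section{Presentation of the algorithm}\label{sec:algo}

\subsection{Notations}

The state space $\X$ is Polish, with Borel $\sigma$-field $\mathcal X$. All
functions are assumed measurable. For a Markov kernel $P$ and a distribution
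$\nu$, write $Pf(x)=\int P(x,\rmd y)f(y)$ and $\nu(f)=\int f\,\rmd\nu$. The
supremum norm is $|f|_\infty$. For $V\geq1$, $\LL_V$ is the set of functions
$f$ such that $f/V$ is bounded. A set $C$ is \emph{$1$-small} for $P$ if there
are $\delta>0$ and a distribution $\nu$ with $P(x,\cdot)\geq\delta\nu$ for all
$x\in C$.

\subsection{The Adaptive Equi-Energy sampler}

Let $\pi$ be a probability density with respect to a measure $\mu$, and let
$\pi_u$ be a known positive multiple of $\pi$. Fix $\varepsilon\in(0,1)$,
$r>0$, a number of rings $S$, and $0<\beta_1<\dots<\beta_K=1$. Level $k$ has a
local Markov kernel $P^{(k)}$, and its target is the distribution
$\T_\star^{(k)}(\rmd x)\propto\pi^{\beta_k}(x)\mu(\rmd x)$.

A measurable rule assigns to a distribution $\T$ the bounds
\[
0=\xi_{\T,0}\leq\xi_{\T,1}\leq\dots\leq\xi_{\T,S-1}<\xi_{\T,S}=+\infty
\]
and the rings $H_{\T,\ell}=[\xi_{\T,\ell-1},\xi_{\T,\ell})$. As in
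\cite[Section~3]{SFM}, the selection is soft. Set
\[
h_{\T,\ell}(x)=\bigl(1-r^{-1}\operatorname{dist}(\pi_u(x),H_{\T,\ell})\bigr)_+ ,
\]
with $h_{\T,\ell}=0$ for an empty ring, and
\[
g_\T(x,y)=\sum_{\ell=1}^S h_{\T,\ell}(x)h_{\T,\ell}(y),\qquad
G_\T(x)=\int g_\T(x,y)\,\T(\rmd y).
\]
Let $\Theta_m=\{\T:\inf G_\T\geq1/m\}$.

Suppose that $k\geq2$ and $\inf G_\T>0$. The equi-energy move from $x$ proposes
$y$ with law $g_\T(x,y)\T(\rmd y)/G_\T(x)$ and accepts it with probability
\[
\alpha_\T^{(k)}(x,y)=1\wedge\frac{\rho_\T^{(k)}(y)}{\rho_\T^{(k)}(x)},
\qquad\text{where}\quad
\rho_\T^{(k)}=\frac{\pi^{\beta_k-\beta_{k-1}}}{G_\T}.
\]
With $\kappa_\T^{(k)}(x,y)=\alpha_\T^{(k)}(x,y)\,g_\T(x,y)/G_\T(x)$, its kernel
is
\begin{equation}\label{eq:K}
K_\T^{(k)}f(x)=f(x)+\int\bigl(f(y)-f(x)\bigr)\,\kappa_\T^{(k)}(x,y)\,\T(\rmd y).
\end{equation}
In this case put $P_\T^{(k)}=(1-\varepsilon)P^{(k)}+\varepsilon K_\T^{(k)}$. If
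$k=1$ or $\inf G_\T=0$, put $P_\T^{(k)}=P^{(k)}$.

AEE consists of processes $Y^{(1)},\dots,Y^{(K)}$ such that, for $n\geq1$ and
bounded $f$,
\begin{equation}\label{eq:AEE}
\PE\bigl[f(Y_{n+1}^{(k)})\,\big|\,\F_n^{(k)}\bigr]
=P^{(k)}_{\T_n^{(k-1)}}f(Y_n^{(k)}),
\qquad
\T_n^{(k)}=\frac1n\sum_{j=1}^n\delta_{Y_j^{(k)}} .
\end{equation}
Here $\F_n^{(k)}=\sigma(Y_j^{(i)}:1\leq j\leq n,\ i\leq k)$, and the symbol
$\T_n^{(0)}$ plays no role. We use no property of the joint law other than
\eqref{eq:AEE}.

\section{Convergence of the Adaptive Equi-Energy sampler}\label{sec:results}

\subsection{Assumptions}

\begin{itemize}
\item[\textbf{E1}] The density $\pi$ is positive and bounded, and
  $\int\pi^s\,\rmd\mu<\infty$ for $s\in(0,1]$.
\item[\textbf{E2}] There are numbers $\tau_k$ with
  $\beta_1>\tau_1\beta_1>\dots>\tau_K\beta_K>0$ such that, for $1\leq k\leq K$:
  \begin{enumerate}[(a)]
  \item $\T_\star^{(k)}$ is invariant for $P^{(k)}$;
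  \item the function $W_k=(\pi/\sup\pi)^{-\tau_k\beta_k}$ satisfies
    $P^{(k)}W_k\leq\lambda_kW_k+b_k$ for some $\lambda_k\in(0,1)$ and
    $b_k<\infty$;
  \item $\{\pi\geq p\}$ is $1$-small for $P^{(k)}$ whenever $0<p<\sup\pi$.
  \end{enumerate}
\item[\textbf{E3}] For $1\leq k\leq K-1$:
  \begin{enumerate}[(a)]
  \item the rings $H_{\T_\star^{(k)},\ell}$ are non-empty, and
    $\inf G_{\T_\star^{(k)}}>0$;
  \item $\xi_{\T_n^{(k)},\ell}\to\xi_{\T_\star^{(k)},\ell}$ a.s.\ for
    $1\leq\ell\leq S-1$.
  \end{enumerate}
\end{itemize}

Condition E3(a) stands for the requirement of \cite{SFM} that the limiting
rings have positive weight; see Section~\ref{sec:rings}. The other conditions
are taken from \cite{SFM}. That paper also assumes that $\pi$ is continuous,
that $P^{(k)}$ is irreducible and Feller, that $\PE[W_k(Y_0^{(k)})]<\infty$,
and that for some $\Gamma>0$ the increments of the ring bounds are a.s.\
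$O(n^{-\gamma})$ for all $\gamma<\Gamma$. We do not use these assumptions.

\subsection{Convergence results}

Each level of the sampler will be shown to fit the following setting. The
process $(X_n)_{n\geq1}$ is adapted to a filtration $(\F_n)$. The law of
$X_{n+1}$ given $\F_n$ is $P_n(X_n,\cdot)$, where $P_n$ is a random Markov
kernel and $P_n(\cdot,A)$ is $\F_n\otimes\mathcal X$-measurable for each $A$.
There are a deterministic Markov kernel $Q$ with an invariant distribution
$\nu_\star$, and a function $W:\X\to[1,\infty)$, such that:
\begin{itemize}
\item[\textbf{R1}] The sets $\{W\leq R\}$, $R>1$, are $1$-small for $Q$ and for
  each $P_n$.
\item[\textbf{R2}] $QW\leq\lambda W+b$ and $P_nW\leq\lambda W+B_n$, where
  $\lambda\in(0,1)$ and $b$ are constants, $B_n$ is finite and
  $\F_n$-measurable, and $\sup_nB_n<\infty$ a.s.
\item[\textbf{R3}] For each bounded $u$, $|P_nu-Qu|_\infty\to0$ a.s.
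\end{itemize}
The null set in R3 may depend on $u$. This matters, because $\T_n^{(k)}$ is
discrete and the kernels of AEE do not in general converge in total variation.

The first proposition, proved in Appendix~\ref{app:kernels}, says that a LLN at
one level puts the next level in this setting.

\begin{proposition}\label{prop:kernels}
Assume E1 and E2, and let $2\leq k\leq K$. Suppose that E3 holds at level
$k-1$, that $\T_\star^{(k-1)}(W_k)<\infty$, and that
\begin{equation}\label{eq:input}
\T_n^{(k-1)}(f)\to\T_\star^{(k-1)}(f)\quad\text{a.s., for each }f\in\LL_{W_k}.
\end{equation}
\begin{enumerate}[(a)]
\item Almost surely, $G_{\T_n^{(k-1)}}\to G_{\T_\star^{(k-1)}}$ uniformly.
\item The distribution $\nu_\star=\T_\star^{(k)}$ is invariant for
  $Q=P^{(k)}_{\T_\star^{(k-1)}}$, and R1--R3 hold with
  $P_n=P^{(k)}_{\T_n^{(k-1)}}$, $W=W_k$ and $\F_n=\F_n^{(k)}$.
\end{enumerate}
\end{proposition}

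The second one, proved in Appendix~\ref{app:main}, gives the three limits.

\begin{proposition}\label{prop:limits}
Assume R1--R3. Then $\nu_\star(W)<\infty$, and each $P_n$ has a unique
invariant distribution $\pi_n$. For $a\in(0,1)$ and $f\in\LL_{W^a}$,
\[
\pi_n(f)\to\nu_\star(f)\quad\text{and}\quad
\frac1n\sum_{j=1}^nf(X_j)\to\nu_\star(f)\qquad\text{a.s.}
\]
For bounded $f$, $\PE[f(X_n)]\to\nu_\star(f)$.
\end{proposition}

Applying the two propositions in turn yields the main theorem. In its
statement, $\pi_\T^{(k)}$ is the invariant distribution of $P_\T^{(k)}$.

\begin{theorem}\label{theo:main}
Assume E1, E2 and E3.
\begin{enumerate}[(a)]
\item There is an integer $m_\star\geq1$ such that, for $1\leq k\leq K-1$,
  almost surely $\T_n^{(k)}\in\Theta_{m_\star}$ for all large $n$.
\item For $1\leq k\leq K$, $a\in(0,1)$ and $f\in\LL_{W_k^a}$,
  \[
  \pi^{(k)}_{\T_n^{(k-1)}}(f)\to\T_\star^{(k)}(f)\qquad\text{a.s.}
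  \]
\item For $1\leq k\leq K$ and bounded $f$,
  $\PE[f(Y_n^{(k)})]\to\T_\star^{(k)}(f)$.
\item For $1\leq k\leq K$, $a\in(0,1)$ and $f\in\LL_{W_k^a}$,
  \[
  \frac1n\sum_{j=1}^nf(Y_j^{(k)})\to\T_\star^{(k)}(f)\qquad\text{a.s.}
  \]
\end{enumerate}
\end{theorem}

These are the four assertions of \cite[Theorem~3.3]{SFM}. There, $f$ must be
continuous in (b)--(d), and (d) also requires $a<(1+\Gamma)/2$.

\subsection{Comments on Assumption E3}\label{sec:rings}

\paragraph{The weight of the limiting rings.}
In place of E3(a), \cite{SFM} assumes that
\begin{equation}\label{eq:weight}
\T_\star^{(k)}\bigl(h_{\T_\star^{(k)},\ell}\bigr)>0 .
\end{equation}
This is printed for $\ell\leq S-1$, and is used in \cite[Section~B.1]{SFM} for
$\ell=S$ as well. It forces the rings to be non-empty. Moreover,
\begin{equation}\label{eq:lower}
G_\T(x)\geq\T(h_{\T,\ell})\qquad\text{if }\pi_u(x)\in H_{\T,\ell}.
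\end{equation}
So E3(a) follows if \eqref{eq:weight} also holds for $\ell=S$, or if the last
ring contains no value of $\pi_u$. When $\pi$ is continuous and $\mu$ charges
every non-empty open set, one of these two cases always occurs, because
$\{h_{\T,S}>0\}$ is open. For Lebesgue or counting measure, the printed
assumptions of \cite{SFM} therefore imply ours.

For an arbitrary $\mu$, nothing is lost by asking that
$\inf G_{\T_\star^{(k)}}>0$: given the other assumptions, this is
\emph{necessary} for assertion (a) (see Section~\ref{app:induction}). The last
ring cannot be ignored in that generality. Take $\X=\{0,1\}$,
$\mu=P^{(k)}(x,\cdot)=\delta_0$, $\pi_u(0)=1$, $\pi_u(1)=4$, $r=1$, and the
fixed rings $[0,2)$ and $[2,\infty)$. Then \eqref{eq:weight} holds for
$\ell=1$, but $G_{\T_n^{(k)}}(1)=0$ for all $n$, and (a) fails. Thus
Theorem~\ref{theo:main} covers every case in which the printed statement of
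\cite{SFM} is true.

\paragraph{Empirical quantiles.}
Let $F_\T(t)=\T(\pi_u\leq t)$ and fix $0<p_1<\dots<p_{S-1}<1$. The rule
proposed in \cite{SFM} is
\begin{equation}\label{eq:quantile}
\xi_{\T,\ell}=\inf\{t\geq0:F_\T(t)\geq p_\ell\}.
\end{equation}
It is validated in \cite[Proposition~3.4]{SFM} only for $K=2$, since the rate
of adaptation is obtained from a concentration inequality for Markov chains.
For $K>2$, that paper refers instead to bounds computed by stochastic
approximation. As we need no rate, the restriction disappears.

\begin{proposition}\label{prop:quantiles}
Assume E1 and E2. Suppose that the law of $\pi_u$ under $\T_\star^{(1)}$ has no
atom and that its support is an interval. Then the bounds \eqref{eq:quantile}
satisfy E3, for every $K$.
\end{proposition}

The proof is in Section~\ref{app:quantiles}. The hypothesis holds if
$F_{\T_\star^{(1)}}$ has a positive derivative at each of its quantiles, as
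assumed in \cite{SFM}.

\section{Conclusion}

The only information that one level of AEE needs from the previous one is a LLN
and the convergence of the ring bounds. These give the uniform convergence of
$P_nu$ for each bounded $u$, and the mixing of the limiting kernel does the
rest. Proposition~\ref{prop:limits} does not refer to rings or temperatures, so
it applies to any adaptive or interacting sampler for which R1--R3 can be
checked.

\appendix

\section{Results on the transition kernels}\label{app:kernels}

We prove Proposition~\ref{prop:kernels}. The superscript $(k)$ is omitted from
$K_\T$, $\kappa_\T$, $\alpha_\T$ and $\rho_\T$. We write $\T_n$ and $\T_\star$
for $\T_n^{(k-1)}$ and $\T_\star^{(k-1)}$, and shorten them to $n$ and $\star$
in subscripts. Since $W\geq1$, \eqref{eq:input} applies to every bounded
function.

\subsection{The selection function}\label{app:selection}

The limiting rings are non-empty. By E3(b), almost surely the rings
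$H_{n,\ell}$ are non-empty for large $n$, and then
\[
|h_{n,\ell}-h_{\star,\ell}|_\infty\leq
r^{-1}\max_{0<i<S}|\xi_{n,i}-\xi_{\star,i}|\to0 .
\]
As $0\leq h_{\T,\ell}\leq1$, it follows that $g_n\to g_\star$ uniformly on
$\X^2$. By \eqref{eq:input},
\[
|G_n-G_\star|_\infty\leq|g_n-g_\star|_\infty
+\sum_{\ell=1}^S|\T_n(h_{\star,\ell})-\T_\star(h_{\star,\ell})|\to0
\qquad\text{a.s.}
\]
This proves part (a), without using $\inf G_\star>0$.

\subsection{Invariance, small sets and drift}

The distribution $\nu_\star$ is proportional to
$\pi^{\beta_k-\beta_{k-1}}\T_\star$, and the bounded function
\[
\pi^{\beta_k-\beta_{k-1}}(x)\,\kappa_\star(x,y)
=g_\star(x,y)\,\bigl(\rho_\star(x)\wedge\rho_\star(y)\bigr)
\]
is symmetric. By \eqref{eq:K}, $\nu_\star(K_\star f)=\nu_\star(f)$ for bounded
$f$. With E2(a), $\nu_\star$ is invariant for $Q$.

Condition R1 follows from E2(c), since $P_\T^{(k)}\geq(1-\varepsilon)P^{(k)}$
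and $\{W\leq R\}$ has the form $\{\pi\geq p\}$.

If $\inf G_\T>0$, then $0\leq\kappa_\T\leq S/\inf G_\T$, and \eqref{eq:K} gives
$K_\T W\leq W+S\,\T(W)/\inf G_\T$. Put
$\lambda=(1-\varepsilon)\lambda_k+\varepsilon\in(\lambda_k,1)$. Then
\[
P_\T^{(k)}W\leq\lambda W+B(\T),\qquad B(\T)=b_k+\frac{S\,\T(W)}{\inf G_\T},
\]
where the fraction is omitted if $\inf G_\T=0$. The variable $B_n=B(\T_n)$ is
finite. It is $\F_n$-measurable, because $G_n(x)$ is a continuous function of
$\pi_u(x)$, so that its infimum may be taken over a fixed countable set. By
part (a), E3(a) and \eqref{eq:input}, $B_n\to B(\T_\star)<\infty$ a.s. This
proves R2.

\subsection{Uniform convergence}

We first record a uniform LLN. For a bounded function $v\geq0$ and
$t\in[0,\infty]$, let
\[
\Phi_\T(t)=\int v(y)\,\bigl(1\wedge t\rho_\star(y)\bigr)\,\T(\rmd y),
\qquad
\Delta_n(v)=\sup_t|\Phi_n(t)-\Phi_\star(t)| .
\]
Each $\Phi_\T$ is non-decreasing. It is continuous on $[0,\infty]$ by dominated
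convergence, since $0<\rho_\star<\infty$. Given $\eta>0$, choose
$0=t_0<\dots<t_J=\infty$ such that $\Phi_\star$ increases by at most $\eta$
between consecutive points. By monotonicity,
$\Delta_n(v)\leq\eta+\max_j|\Phi_n(t_j)-\Phi_\star(t_j)|$. The maximum tends to
$0$ a.s.\ by \eqref{eq:input}. Letting $\eta\to0$ along a sequence gives
\begin{equation}\label{eq:GC}
\Delta_n(v)\to0\qquad\text{a.s.}
\end{equation}

Next, since $\inf G_\star>0$, part (a) shows that a.s.\ $\inf G_n>0$ for large
$n$, and that $1/G_n\to1/G_\star$ and $\log G_n\to\log G_\star$ uniformly. The
map $z\mapsto1\wedge e^z$ is $1$-Lipschitz, so
$|\alpha_n-\alpha_\star|_\infty\leq2|\log G_n-\log G_\star|_\infty$. Hence
$|\kappa_n-\kappa_\star|_\infty\to0$ a.s.

It suffices to prove R3 for $0\leq u\leq1$. For large $n$ and every $x$,
\eqref{eq:K} gives
\begin{align*}
|P_nu(x)-Qu(x)|
&\leq|\kappa_n-\kappa_\star|_\infty
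+\left|\int\bigl(u(y)-u(x)\bigr)\kappa_\star(x,y)\,(\T_n-\T_\star)(\rmd y)\right|\\
&\leq|\kappa_n-\kappa_\star|_\infty
+\frac1{\inf G_\star}\sum_{\ell=1}^S
\bigl(\Delta_n(u\,h_{\star,\ell})+\Delta_n(h_{\star,\ell})\bigr).
\end{align*}
For the second line, expand $g_\star$ and note that
$\alpha_\star(x,y)=1\wedge t\rho_\star(y)$ with $t=1/\rho_\star(x)$. The bound
does not depend on $x$, and tends to $0$ a.s.\ by \eqref{eq:GC}. This proves
R3. \qed

\section{Proof of Theorem~\ref{theo:main}}\label{app:main}

We use two classical results.

\medskip\noindent\textbf{Harris' theorem} (see \cite{HM}). \emph{Let $Q$ be a
Markov kernel and $W:\X\to[1,\infty)$. Suppose that $QW\leq\lambda W+b$ with
$\lambda\in(0,1)$ and $b<\infty$, and that the sets $\{W\leq R\}$, $R>1$, are
$1$-small for $Q$. Then $Q$ has a unique invariant distribution $\nu$, and
$\nu(W)<\infty$. There are $C<\infty$ and $\gamma\in(0,1)$ such that
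$|Q^Nf-\nu(f)|\leq C\gamma^NW$ whenever $|f|\leq1$ and $N\geq0$.}

\smallskip\noindent Integrating the drift inequality then gives
$\nu(W)\leq b/(1-\lambda)$.

\medskip\noindent\textbf{Chow's theorem} (see \cite[Theorem~2.17]{HH}).
\emph{If $(D_n)$ are martingale differences and $\sum_n\PE|D_n|^p<\infty$ for
some $p\in[1,2]$, then $\sum_nD_n$ converges a.s.}

\subsection{Almost invariant distributions}

In this section and the next, we assume R1--R3. Harris' theorem applies to $Q$,
so $\nu_\star(W)<\infty$.

\begin{lemma}\label{lem:invariant}
Let $a\in[0,1)$ and $s\in\{0,1\}$. Let $(\nu_n)$ be random distributions such
that
\begin{enumerate}[(i)]
\item for each bounded $u$, $\nu_{n+s}(u)-\nu_n(Qu)\to0$ a.s.;
\item $\lim_{R\to\infty}\limsup_n\nu_n(W^a\un_{\{W>R\}})=0$ a.s.
\end{enumerate}
Then $\nu_n(f)\to\nu_\star(f)$ a.s., for each $f\in\LL_{W^a}$.
\end{lemma}

\begin{proof}
Suppose first that $|f|\leq1$. Apply (i) to the countably many functions $Q^jf$
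and telescope. Almost surely, for every $N$,
$\nu_{n+Ns}(f)-\nu_n(Q^Nf)\to0$. By Harris' theorem,
\begin{align*}
\limsup_n|\nu_n(f)-\nu_\star(f)|
&\leq\limsup_n\nu_n\bigl(|Q^Nf-\nu_\star(f)|\bigr)\\
&\leq C\gamma^NR+2\limsup_n\nu_n(W>R).
\end{align*}
Let $N\to\infty$ and then $R\to\infty$. This settles the bounded case. If
$|f|\leq W^a$, apply that case to $f\un_{\{W\leq R\}}$ for each integer $R$.
Almost surely,
\[
\limsup_n|\nu_n(f)-\nu_\star(f)|\leq
\limsup_n\nu_n(W^a\un_{\{W>R\}})+\nu_\star(W^a\un_{\{W>R\}}),
\]
and both terms vanish as $R\to\infty$.
\end{proof}

Note that (ii) holds if $\limsup_n\nu_n(W^c)<\infty$ a.s.\ for some $c>a$,
because $W^a\un_{\{W>R\}}\leq R^{a-c}W^c$.

\subsection{Proof of Proposition~\ref{prop:limits}}

We apply Lemma~\ref{lem:invariant} three times.

\paragraph{Invariant distributions.}
By Harris' theorem, $\pi_n$ exists, is unique, and satisfies
$\pi_n(W)\leq B_n/(1-\lambda)$. This gives (ii) for $\nu_n=\pi_n$. Condition
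(i) holds with $s=0$, since $\pi_n(u-Qu)=\pi_n(P_nu-Qu)\to0$ by R3.

\paragraph{A moment bound.}
Let $Z_n=\max(W(X_1),B_1,\dots,B_n)\geq1$. This adapted sequence increases to a
limit $Z$, which is a.s.\ finite. By R2,
\[
\PE\bigl[W(X_{n+1})/Z_{n+1}\bigr]\leq\PE\bigl[W(X_{n+1})/Z_n\bigr]
\leq\lambda\,\PE\bigl[W(X_n)/Z_n\bigr]+1 .
\]
Since $W(X_1)/Z_1\leq1$, induction gives
\begin{equation}\label{eq:moment}
\PE\bigl[W(X_{n+1})/Z_n\bigr]\leq(1-\lambda)^{-1},\qquad n\geq1 .
\end{equation}

\paragraph{Marginals.}
Let $\nu_n$ be the law of $X_n$, and take $a=0$ and $s=1$. For bounded $u$, R3
and dominated convergence give
\[
\nu_{n+1}(u)-\nu_n(Qu)=\PE\bigl[(P_nu-Qu)(X_n)\bigr]\to0,
\]
which is (i). Condition (ii) follows from \eqref{eq:moment} and Markov's
inequality:
\[
\PP\bigl(W(X_{n+1})>R\bigr)\leq\PP(Z>\sqrt R)+\frac1{(1-\lambda)\sqrt R}.
\]

\paragraph{Empirical distributions.}
Let $\nu_n=n^{-1}\sum_{j=1}^n\delta_{X_j}$. Choose $c$ with
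$\max(a,1/2)<c<1$, and put $p=1/c\in(1,2)$. We claim that, for each
$u\in\LL_{W^c}$,
\begin{equation}\label{eq:mart}
\frac1n\sum_{j=1}^n(u-P_ju)(X_j)\to0\qquad\text{a.s.}
\end{equation}
By \eqref{eq:moment} and $Z_n\geq1$, the variables $U_n=u(X_{n+1})/Z_n$ are
bounded in $L^p$. Hence $\sum_n\PE|U_n/n|^p<\infty$. So $U_n/n\to0$ a.s., and
by Chow's theorem the series
\[
\sum_n\frac{U_n-\PE[U_n\,|\,\F_n]}{n}=\sum_n\frac{u(X_{n+1})-P_nu(X_n)}{nZ_n}
\]
converges a.s. Apply Kronecker's lemma on each path, with the increasing
weights $nZ_n$. Since $Z_n\leq Z<\infty$, we get
$n^{-1}\sum_{j=1}^n\bigl(u(X_{j+1})-P_ju(X_j)\bigr)\to0$ a.s. This average
differs from the one in \eqref{eq:mart} by $(Z_nU_n-u(X_1))/n$, which tends to
$0$. The claim is proved.

For bounded $u$, \eqref{eq:mart} and R3 give $\nu_n(u-Qu)\to0$ a.s., which is
(i) with $s=0$. By Jensen's inequality,
$P_j(W^c)\leq(\lambda W+Z)^c\leq\lambda^cW^c+Z^c$. So \eqref{eq:mart} with
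$u=W^c$ gives
\[
(1-\lambda^c)\limsup_n\nu_n(W^c)\leq Z^c<\infty\qquad\text{a.s.},
\]
and (ii) holds. \qed

\subsection{Induction over the levels}\label{app:induction}

Assertions (b)--(d) at level $k$, together with $\T_\star^{(k)}(W_k)<\infty$,
are the conclusions of Proposition~\ref{prop:limits} for $X=Y^{(k)}$ and
$W=W_k$. For $k=1$, its hypotheses hold by E2, with $P_n=Q=P^{(1)}$. Let
$k\geq2$ and assume these conclusions at level $k-1$. We have
\[
W_k=W_{k-1}^a\qquad\text{with}\quad
a=\frac{\tau_k\beta_k}{\tau_{k-1}\beta_{k-1}}<1 .
\]
So $\T_\star^{(k-1)}(W_k)<\infty$, and (d) at level $k-1$ gives
\eqref{eq:input}. Proposition~\ref{prop:kernels} then supplies the hypotheses
of Proposition~\ref{prop:limits} at level $k$. This completes the induction.

Finally, by Proposition~\ref{prop:kernels}(a), assertion (a) holds for any
$m_\star$ with $1/m_\star<\min_{k<K}\inf G_{\T_\star^{(k)}}$. \qed

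\medskip

The proof of (b)--(d) at level $k$ uses E3 only at the levels below $k$. This
gives the necessity claimed in Section~\ref{sec:rings}. Keep the other
assumptions, and let $k\leq K-1$ be the first level with
$\inf G_{\T_\star^{(k)}}=0$. Then (d) still holds at level $k$, and
Section~\ref{app:selection} shows that $\inf G_{\T_n^{(k)}}\to0$ a.s. Hence (a)
fails.

\subsection{Proof of Proposition~\ref{prop:quantiles}}\label{app:quantiles}

The distributions $\T_\star^{(k)}$ have the same null sets, so the hypothesis
on the law of $\pi_u$ holds at every level. Fix $k\leq K-1$ and suppose, by
induction, that E3 holds at the levels below $k$. Write
$F=F_{\T_\star^{(k)}}$ and $\xi_\ell=\xi_{\T_\star^{(k)},\ell}$. Then $F$ is
continuous, and
\[
F(\xi_\ell-\eta)<p_\ell=F(\xi_\ell)<F(\xi_\ell+\eta),
\qquad\eta>0,\quad1\leq\ell\leq S-1 .
\]
Set $p_0=0$ and $p_S=1$. Under $\T_\star^{(k)}$, $\pi_u$ falls in the $\ell$-th
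limiting ring with probability $p_\ell-p_{\ell-1}>0$. By \eqref{eq:lower},
E3(a) holds at level $k$.

Assertion (d) is available at level $k$. Apply it to the indicators of the sets
$\{\pi_u\leq\xi_\ell\pm\eta\}$. Almost surely, for large $n$,
\[
F_{\T_n^{(k)}}(\xi_\ell-\eta)<p_\ell<F_{\T_n^{(k)}}(\xi_\ell+\eta),
\]
and therefore $|\xi_{\T_n^{(k)},\ell}-\xi_\ell|\leq\eta$. Letting $\eta\to0$
along a sequence proves E3(b) at level $k$. \qed

\end{document}
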